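\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newenvironment{definition}{\par\medskip\noindent\textbf{Definition.} }{\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{Reconstructing Many Strings from Their Pooled Substrings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when $m=n^{\alpha}$ random strings of length $n$ can be recovered from the pooled set of their substrings of length $k+1$. For binary strings, $k=\beta\log_2 n$, and $\alpha<1$, Levick and Shomorony left open the region $\max(2\alpha+1,\alpha+3/2)<\beta<\alpha+2$. We show that recovery is impossible throughout this region. We also find the sharp threshold, which on an alphabet of $q$ letters is $q^k\sim(1-1/q)mn^2/(2\log_2 n)$. For every $\alpha>0$, almost all of the strings can be recovered on one side of the threshold and almost none on the other. For $\alpha<1$, the same threshold governs exact recovery.
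\end{abstract}
\maketitle

\section{Introduction}
A sequencing experiment reports short fragments of a long string, and assembly is the task of putting the string back together. For a single random string, it has been known since the 1990s how long the fragments need to be. Many experiments, however, read a mixture. Metagenomics reads many genomes at once, and DNA storage reads many synthesized strands at once. The fragments arrive in one pool, with no record of which string they came from.

\citet{LS23} study the basic model of such a pool. There are $m=n^\alpha$ independent uniform binary strings of length $n$, and we observe the set of their substrings of length $k+1$, where $k=\beta\log_2 n$. They prove that the strings are determined with high probability if $\beta>\max(2\alpha+1,\alpha+2)$, and that this fails if $\beta<\max(2\alpha+1,\alpha+3/2)$. The bounds differ for every $\alpha<1$. They leave the region in between open, and suggest that part of it may be ruled out by studying larger configurations of shared substrings.

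The difficulty is the following. When two strings share a substring, we can exchange their tails without changing the pool. A single exchange almost always produces strings of the wrong length, so it can be detected. To decide whether the strings are determined, we have to decide whether some combination of exchanges restores every length.

Our first result shows that such combinations exist in the whole open region. We do not exhibit one. Near the threshold no small one exists, as each involves a positive fraction of all the strings. We instead count. Every repeat supplies one bit of freedom, and every length constraint costs about $\log_2 n$ bits. Once there are more than $\log_2 n+2$ repeats per string, exponentially many collections fit the data.

Our second result shows that this count is accurate. If there are slightly fewer than $\log_2 n$ repeats per string and $\alpha<1$, then the strings are determined. This improves the known sufficient condition as well, and it gives the threshold with its leading constant. For every $\alpha>0$, the same condition determines all but a vanishing fraction of the strings. When $\alpha>1$, this happens at fragment lengths that are too short for exact recovery.

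Our third result shows that the transition is abrupt. As soon as our first result applies, no method can recover a positive fraction of the strings.

We finish this section by discussing related work. Section 2 sets up the model and the exchange operation. Section 3 states the results and explains the ideas behind them. Section 4 discusses what remains open.

\subsection{Related Literature}
The rearrangements that preserve the substrings of a single string were described by \citet{Ukk92} and \citet{Pev95}. \citet{DFS94} and \citet{AMRW96} find the probability that a random string is determined by its substrings. \citet{MBT13} treat randomly sampled fragments, and \citet{MR19} extend the question to graphs. For mixtures, \citet{Her22} gives necessary and sufficient conditions which do not match, and \citet{YBMY23} study the problem when the strings may be chosen from a code.

The closest work is \citet{LS23}. We follow them in recovering multiplicities from the de Bruijn graph and in taking a union bound over the strings that a false solution changes. Their union bound does not exploit the length constraints, and their impossibility proofs use two strings at a time. Our proofs use all of the length constraints at once.

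Several of our tools come from elsewhere. Exchanging tails along a stretch with two entrances and two exits goes back to Ukkonen for strings. \citet{Tur22} uses the same exchange to characterize when a flow has a unique decomposition into paths. \citet{Mar16} proves by counting that random jigsaw puzzles have many solutions, and our count is also a form of the comparison between planted and uniform models in \citet{AC08}. An abrupt transition of the kind we find is called all-or-nothing by \citet{RXZ19}.

\section{The Pooled Substring Model and Crossings}
Fix an alphabet with $q\geq2$ letters. Let $X=(x_1,\dots,x_m)$ be independent uniform strings of length $n$. Throughout, $n\to\infty$ and $\log m/\log n\to\alpha$ for some $\alpha\in(0,\infty)$. An event holds with high probability if its probability tends to one. A $k$-mer is a substring of length $k$, where $1\le k<n$.

\begin{definition}
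The spectrum $Y(X)$ is the set of all $(k+1)$-mers of $x_1,\dots,x_m$. A collection $X'$ of $m$ strings of length $n$ is consistent if $Y(X')=Y(X)$. We say that $X$ is determined if every consistent collection is a reordering of $X$.
\end{definition}

The spectrum defines the de Bruijn graph $G$. Its nodes are the $k$-mers, and each $(k+1)$-mer is an edge from its prefix to its suffix. Each string is a walk in $G$ with $L=n-k$ edges. The multiplicity of a node or edge is the number of times these walks visit it. The following example shows the two obstructions used by \citet{LS23}.

\begin{example}
Let $w$ and $w'$ be $k$-mers. The strings $AwB$ and $CwD$ have the same spectrum as $AwD$ and $CwB$. The new strings have the original length when $|A|=|C|$. This coincidence occurs in the pool when $\beta<2\alpha+1$. Likewise, $AwBw'C$ and $DwEw'F$ have the same spectrum as $AwEw'C$ and $DwBw'F$. The lengths are preserved when $|B|=|E|$. This occurs when $\beta<\alpha+3/2$.
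\end{example}

We will combine a large number of these exchanges, so we work with repeats that do not interfere with each other.

\begin{definition}
A crossing is a path $v_0,\dots,v_\ell$ in $G$, with $\ell\geq0$, satisfying the following.
\begin{enumerate}
\item Its nodes and edges have multiplicity two.
\item The node $v_\ell$ has two outgoing edges.
\item The node $v_0$ has two incoming edges. Each is the last edge of a path of $k$ edges whose nodes other than $v_0$ have multiplicity one.
\end{enumerate}
\end{definition}

The set of crossings depends only on the multiplicities, and distinct crossings share no node. A crossing is traversed exactly twice. Its two entering edges and two leaving edges have multiplicity one, and the two traversals pair each entering edge with a leaving edge.

\begin{definition}
For a set $S$ of crossings, the switching $X^S$ is obtained by reversing the pairing at each crossing in $S$. It consists of $m$ open walks, numbered by their starting points, and possibly some closed walks. We call $S$ balanced if every open walk of $X^S$ has $L$ edges.
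\end{definition}

Switching preserves all multiplicities. If $S$ is balanced, the open walks use all $mL$ edge visits, so there are no closed walks and $X^S$ is a consistent collection. If a string of $X$ passes through a crossing in $S$, then it does not belong to $X^S$, because its entering edge is now followed by the other leaving edge. For the same reason, different sets $S$ give different collections.

\section{Characterizing Reconstruction}
Our results are stated in terms of one quantity,
\[
\rho=\Big(1-\frac1q\Big)\frac{mn^2}{2q^k}.
\]
Near the threshold, the number of crossings is close to $m\rho$. We begin with impossibility.

\begin{theorem}
Suppose that $\rho\geq\log_2 n+2$. With high probability, there are at least $2^{m/2}$ consistent collections, no two of which are reorderings of each other.
\end{theorem}

All proofs are in the appendix. For Theorem 1, group together the collections that are balanced switchings of each other. A typical group has about $2^{m\rho}$ switchings if we ignore lengths, and different groups have different switchings. Dropping the length constraints enlarges the set of all possible collections by a factor of only about $(en)^m$. This limits the number of groups, so a typical group has at least about $2^{m\rho}/(en)^m$ members.

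Our next result goes in the other direction.

\begin{theorem}
Suppose that $\rho\leq\log_2 n-3\log_2\log_2 n$. With high probability, the following hold.
\begin{enumerate}
\item Every consistent collection contains all but $o(m)$ of the strings of $X$.
\item If $\alpha<1$, then $X$ is determined.
\end{enumerate}
\end{theorem}

The proof first shows that every consistent collection is close to a switching. We then count the ways to place repeats so that a switching is balanced. If the repeats connect $j$ strings, they must satisfy $j-1$ independent length constraints, each of which costs a factor of almost $n$. A plain union bound now reaches only $\rho\approx\ln n$, because the expected number of switchings is dominated by rare pools with too many repeats. Discounting these pools moves the bound to $\log_2 n$.

In the scaling of \citet{LS23}, $\rho$ has order $n^{\alpha+2-\beta}$. Theorems 1 and 2 therefore settle their open case.

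\begin{corollary}
Let $q=2$ and $0<\alpha<1$, and let $m=n^\alpha$ and $k=\beta\log_2 n$, rounded to integers. If $\beta\geq\alpha+2$, then $X$ is determined with high probability. If $\beta<\alpha+2$, then with high probability it is not.
\end{corollary}

Together with their result for $\alpha\geq1$, this shows that the boundary for exact recovery is $\beta=\max(2\alpha+1,\alpha+2)$ for every $\alpha>0$. The two theorems also give much finer information. Raising $k$ by one divides $\rho$ by $q$, so for $\alpha<1$ and large $n$ they decide every value of $k$ with at most one exception.

Theorem 1 leaves open the possibility that the consistent collections agree on most strings. Our last result rules this out. A decoder is any rule, possibly randomized, that maps a spectrum to a set of at most $m$ strings.

\begin{theorem}
Suppose that $\rho\geq\log_2 n+2$. For every decoder, the expected number of strings of $X$ in its output is $o(m)$.
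\end{theorem}

The count behind Theorem 2 also bounds the number of balanced switchings that leave a fixed fraction of the strings intact. These make up a vanishing share of the switchings found in Theorem 1. Two independent draws from the same group thus have almost no strings in common, and no output can agree with both.

\section{Discussion}
Theorems 1--3 separate two sources of ambiguity. One is local and comes from two strings that share a $k$-mer at the same position. It prevents exact recovery when $\beta<2\alpha+1$, but for $\beta\geq\alpha+2$ only a vanishing fraction of the strings can be lost. The other is global and affects almost every string at once. When $\alpha<1$, the global one appears first. In fact, if $\alpha<1$ and $\log_2n+2\le\rho\le 2q\log_2 n$, Claims 3 and 6 below show that with high probability every false solution changes more than $m/(8q)$ strings. No configuration of bounded size could have located the threshold.

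Three questions remain. First, our bounds on $\rho$ differ by $O(\log\log n)$. We expect the transition to occur at $\rho=\log_2(en)+o(1)$, but we prove only the impossibility half of this, in equation \eqref{eq:Z}. Second, Theorem 2 gives no efficient algorithm, and near the threshold decoding resembles a large system of subset sum problems. Third, we assume uniform letters. For skewed distributions some $k$-mers are much more frequent than others, and other obstructions may appear first.

\appendix
\section{Omitted Proofs}
For $k\le k'$, the set of $(k'+1)$-mers determines the set of $(k+1)$-mers. It is therefore enough to prove Theorems 1 and 3 for the largest $k$ satisfying their hypothesis, and Theorem 2 for the smallest. From now on we assume
\[
\frac{\log_2 n}{2q}\leq\rho\leq 2q\log_2 n .
\]
Then $k=\Theta(\log n)$ and $q^{-k}=\Theta(\log n/(mn^2))$. Write $p=(1-1/q)q^{-k}$, so that $\rho=pmn^2/2$. Implied constants may depend on $q$ and $\alpha$, and $n$ is taken to be large.

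\begin{definition}
A site is a pair $u=(i,t)$ with $1\le i\le m$ and $0\leq t\leq L$. It is initial if $t=0$. Its $k$-mer consists of letters $t+1,\dots,t+k$ of $x_i$. Its window consists of these positions and, if $t>0$, position $t$. We write $u+s$ for $(i,t+s)$. Two sites are distant if they lie in different strings or more than $2k$ apart.
\end{definition}

\begin{definition}
A match is an unordered pair of distinct sites with the same $k$-mer. A repeat is a maximal run of matches $\{u+s,v+s\}$, $0\le s\le\ell$, and $\{u,v\}$ is its head. A repeat is spoiled if a site of its head is within $2k$ sites of an end of its string, or of a site of another head.
\end{definition}

A match is a head exactly when one of its sites is initial or the letters preceding its two $k$-mers differ. A distant pair is thus a head with probability $q^{-k}$ if it has an initial site, and with probability $p$ otherwise. Let $R$ be the number of distant pairs that are heads. Let $b$ be the number of spoiled repeats and $c(X)$ the number of crossings.

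\begin{claim}
For distinct distant pairs $e$ and $e'$, the probability that both are heads is at most the product of the two probabilities.
\end{claim}
\begin{proof}
If a window of $e'$ avoids both windows of $e$, condition on all letters outside that window. The two events are then seen to be independent. Otherwise, since both pairs are distant, we can write $e=\{u,v\}$ and $e'=\{u+s,v+s'\}$ with $|s|,|s'|\le k$, where the windows of $u$ and $u+s$ avoid those of $v$ and $v+s'$.

If $s=s'$, the later pair requires two letters to differ which the earlier pair requires to agree. The events are then disjoint. If $s\neq s'$, draw an edge between two positions whenever one of the events compares their letters. We get two matchings with different shifts between two disjoint sets of positions. A cycle would alternate between the matchings and move by $s-s'$ every two steps, so there is none. Comparisons of uniform letters along the edges of a forest are independent.
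\end{proof}

\begin{claim}
With high probability, the following event $\mathcal T$ holds.
\begin{enumerate}
\item Every match is distant, and every repeat has at most $k$ matches.
\item $b\leq m(\ln n)^4/n$.
\item $|R-m\rho|\leq m/\ln n$.
\end{enumerate}
On $\mathcal T$, the $k$-mers of each unspoiled repeat form a crossing. In particular, $c(X)\geq m\rho-o(m)$.
\end{claim}
\begin{proof}
Two substrings of length $h$ at different locations agree with probability $q^{-h}$, even if they overlap. The expected number of matches that are not distant is $O(mnkq^{-k})=o(1)$. The expected number of repeated $2k$-mers is $O(m^2n^2q^{-2k})=o(1)$. This gives (1).

The expected number of matches with a site within $2k$ of an end is $O(km^2nq^{-k})$. By Claim 1, the expected number of pairs of distant heads with sites within $2k$ of each other is $O(km^3n^3q^{-2k})$. Both are $O(m\log^3n/n)$, so Markov's inequality gives (2).

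We have $\E R=m\rho(1+O(k/n))$, and Claim 1 gives $\operatorname{Var}R\leq\E R$. Chebyshev's inequality gives (3).

Now take an unspoiled repeat with head $\{u,v\}$ and $\ell+1\leq k$ matches. Suppose one of the sites $u-k,\dots,u+\ell$ belongs to a match outside this repeat. The head of that match's repeat then has a site within $2k$ of $u$, which is impossible. The same holds around $v$. Since $u$ and $v$ are distant, the $k$-mers of the repeat occur exactly twice, and the $k$-mers at the $k$ sites before $u$ and before $v$ occur once. Both strings continue past the repeat, and by maximality they leave it along different edges. The repeat is therefore a crossing.
\end{proof}

\subsection{Proof of Theorem 1}
Given numbered open walks and closed walks in a de Bruijn graph, form a labeled graph as follows. Draw the walks as disjoint paths and cycles, label each vertex by its $k$-mer, and glue together the two traversals of each crossing. We call the result the crossing graph, and consider it up to isomorphisms that preserve labels and the numbering of starting points.

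Switching preserves multiplicities and hence crossings, so every $X^S$ has the same crossing graph as $X$. Conversely, an $m$-tuple with the same crossing graph as $X$ is a switching of $X$, since the only choices in tracing its walks are the pairings at the crossings. Partition the $q^{mn}$ possible tuples $X$ into classes according to their crossing graphs. The class of $X$ consists of its balanced switchings. Let $Z(X)$ be its size.

Choose one tuple $X$ from each class and form all $2^{c(X)}$ of its switchings, balanced or not. All of these objects are distinct, within a class and across classes. We now bound their total number.

The open walks of a switching spell $m$ words. A closed walk is determined by the circular word formed by the last letters of its edges. Each closed walk passes through a crossing, so it uses an edge of multiplicity one. The circular words of a switching are therefore distinct, and none is a proper power. Write each in its lexicographically least rotation, which is a Lyndon word, and concatenate them in decreasing order. Every word has a unique factorization into a nonincreasing sequence of Lyndon words \citep[Chapter 5]{Lot83}, so this concatenation determines the closed walks.

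A switching is thus determined by $m+1$ words, possibly empty, of total length $mn$. It follows that
\[
\sum_X\frac{2^{c(X)}}{Z(X)}=\sum_{\text{classes}}2^{c}\leq q^{mn}\binom{mn+m}{m}\leq q^{mn}\big(e(n+1)\big)^m .
\]
By Markov's inequality, $2^{c(X)}/Z(X)\leq n(e(n+1))^m$ with probability at least $1-1/n$. By Claim 2, with high probability
\begin{equation}\label{eq:Z}
\log_2 Z(X)\geq m\big(\rho-\log_2(en)-o(1)\big).
\end{equation}
Since $2-\log_2e>1/2$, the right side exceeds $m/2$. Different balanced switchings are different even as unordered collections, so the theorem follows.

\subsection{Proof of Theorem 2}
We first pass from consistent collections to switchings.

\begin{claim}
Suppose that $\mathcal T$ holds and $X'$ is consistent. There is a set $S$ of crossings such that all but at most $42k^2b$ of the open walks of $X^S$ are strings of $X'$. If $b=0$, then $S$ is balanced and $X'$ is a reordering of $X^S$.
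\end{claim}
\begin{proof}
Call a node bad if it has multiplicity at least two and lies in no crossing. Every visit to a bad node is a site of a spoiled repeat, so there are at most $2kb$ such visits.

No string of $X$ starts in a crossing. At least $m-2kb$ strings therefore start at a node of multiplicity one. Such a node has no incoming edge, so some string of $X'$ starts there. Choose one such string for each of these nodes, and call the remaining starts of $X'$ stray. Define stray ends in the same way. There are at most $2kb$ of each.

Let $f$ and $f'$ be the edge multiplicities of $X$ and $X'$. Every edge of $G$ has $f'\geq1$. An edge with $f\geq2$ either leaves a bad node or lies in a crossing. If a crossing contains no stray end, then $X'$ enters it along both entering edges and must continue through it, so $f'\geq2$ on its edges. A crossing has fewer than $k$ edges. Hence
\[
\sum_e\max\{f(e)-f'(e),0\}\leq 2kb+2k^2b\le4k^2b .
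\]
Both $f$ and $f'$ sum to $mL$, so they differ on at most $8k^2b$ edges.

Call a node irregular if it is bad, carries a stray start or end, or is an endpoint of an edge with $f\neq f'$. At most $20k^2b$ irregular nodes are not bad, and each of these has multiplicity at most two. So $X$ makes at most $42k^2b$ visits to irregular nodes.

At a crossing with no irregular node, $X'$ uses each entering and leaving edge once and neither starts nor stops. It thus pairs the entering edges with the leaving edges. Let $S$ be the set of these crossings at which its pairing differs from that of $X$.

Take an open walk of $X^S$ with no irregular node. Its first node has no incoming edge, so a string of $X'$ starts there. This string follows the walk through each node of multiplicity one, where there is no choice, and through each crossing, by the definition of $S$. It cannot stop early, since that would be a stray end. It cannot go further, since the last node of the walk has no outgoing edge. The walk is therefore a string of $X'$. When $b=0$, this applies to all $m$ open walks, and they start at different nodes.
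\end{proof}

We next describe the possible locations of a set of crossings, without reference to the letters.

\begin{definition}
A pattern $S$ is a set of distant pairs of non-initial sites in which all the windows are disjoint. It occurs if all of its pairs are heads. We write $r(S)$ for its number of pairs and $j(S)$ for the number of strings it touches. Its components are those of the graph on these strings with one edge for each pair.
\end{definition}

A pattern occurs with probability $p^{r(S)}$. To switch along a pattern, cut the strings at its sites and, for each pair $\{u,v\}$, attach the piece arriving at $u$ to the piece leaving $v$ and vice versa. Let $d(S)$ be the number of resulting open walks that do not have $L$ edges. This number depends only on $S$ and is additive over components. We call $S$ balanced if $d(S)=0$.

On $\mathcal T$, any set of crossings gives an occurring pattern, namely the pairs of sites at which the crossings begin. The windows are disjoint by condition (3) in the definition of a crossing. The two notions of switching then agree, and we use the same letter $S$ for both objects.

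For $\theta\in[0,1]$, let $w_j(\theta)$ be the sum of $(\theta p)^{r(S)}n^{-d(S)}$ over all connected patterns with $j(S)=j$.

\begin{claim}
There is a constant $C$ such that, with $\Lambda=C\ln^2n$, we have $w_1(\theta)\leq2\rho$ and
\[
w_j(\theta)\leq mn\Big(\frac{\Lambda}{n}\Big)^{j}e^{\theta\rho j^2/m}\qquad(2\le j\le m).
\]
The expected number of occurring balanced patterns with $j(S)=1$ is $O(\rho^2/m)$.
\end{claim}
\begin{proof}
Write $\mu_j=p(jn)^2/2=\rho j^2/m$. A single string carries at most $(n^2/2)^r/r!$ patterns with $r$ pairs, so $w_1(\theta)\leq m(e^{\mu_1}-1)\leq2\rho$. A single pair within one string produces a closed walk. A balanced pattern on one string thus has $r\geq2$, and the expected number that occur is $O(m\mu_1^2)$.

Now fix $j\geq2$ strings and a number of pairs $r\geq j-1$. Also fix which of the $j$ open walks have the wrong length, and let $d$ be their number. The $2r$ sites cut the strings into segments. The shape of the pattern consists of the number $t_a$ of cuts on each string $a$ and the pairing of the cuts, listed in their order along the strings. A pattern is determined by its shape and its segment lengths.

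Given the shape, form a bipartite multigraph whose vertices are the $j$ strings on one side and the new walks, open or closed, on the other. Each segment is an edge joining the string and the walk that contain it. This multigraph is connected because the pattern is. Choose a spanning tree by a fixed rule. Root it at an open walk, taken to be one of wrong length if $d\geq1$.

There are $g=j-\max\{d,1\}$ open walks of length $L$ other than the root. Call a segment forced if it joins one of these walks, or one of the $j$ strings, to its parent. The segments at each of these vertices have total length $L$. Working from the leaves to the root, the unforced lengths therefore determine the forced ones.

Let $g_a$ be the number of these $g$ walks whose parent is string $a$. String $a$ has $s_a=t_a-g_a$ unforced segments. Their lengths sum to at most $L$, and only the last segment of a string can have length zero. So they can be chosen in at most $\binom{L+1}{s_a}\le n^{s_a}/s_a!$ ways.

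For each $(t_a)$ there are $(2r-1)!!$ pairings, and there are at most $4^j$ vectors $(g_a)$ with sum $g$. We sum over all of these and over all $(s_a)$ with sum $2r-g$. By the multinomial theorem, the number of patterns is at most
\[
4^j(2r-1)!!\,\frac{(jn)^{2r-g}}{(2r-g)!}\leq 4^j\,\frac{((jn)^2/2)^r}{r!}\Big(\frac{2r}{jn}\Big)^{g}.
\]
We have $g+d\geq j-1$. Since $2r\geq j$, we also have $(2r/j)^g\leq(2r/j)^j\leq(\ln n)^je^{2r/\ln n}$. Put $y=\theta\mu_je^{2/\ln n}$. Summing over the strings, the $2^j$ choices of wrong walks, and $r$ gives
\[
w_j(\theta)\leq\frac{m^j}{j!}\,\frac{(8\ln n)^j}{n^{j-1}}\sum_{r\geq j-1}\frac{y^r}{r!}
\leq\frac{m^j}{j!}\,\frac{(8\ln n)^j}{n^{j-1}}\,\frac{y^{j-1}e^y}{(j-1)!}.
\]
Finally, $y\leq2\rho j^2/m$, and $y\leq\theta\mu_j+O(j)$ because $\mu_j=O(j\log n)$. Together with $j^{2j-2}\leq e^{2j}j!(j-1)!$, these give the stated bound.
\end{proof}

To discount pools with too many repeats, we use Suen's inequality in the form of \citet[Theorem 2]{Jan98}. Let $(I_i)$ be a finite family of indicator variables. Suppose a graph on the indices is such that any two disjoint subfamilies with no edge between them are independent. Let
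\[
\mu=\sum_i\E I_i,\qquad\Delta=\sum_{\{i,i'\}:\,i\sim i'}\E I_iI_{i'},\qquad\delta=\max_i\sum_{i'\sim i}\E I_{i'} .
\]
Then $\Prob(\sum_iI_i=0)\leq\exp(-\mu+\Delta e^{2\delta})$.

\begin{claim}
Uniformly over patterns $S$ and $\theta\in[1/2,1]$,
\[
\Prob(S\text{ occurs and }\mathcal T\text{ holds})\leq(\theta p)^{r(S)}\exp\big(m\rho(\theta-1-\ln\theta)+o(m)\big).
\]
\end{claim}
\begin{proof}
Let $r=r(S)$. If $r>2m\rho$, the probability is zero. Otherwise, let $R_S$ count the heads among the distant pairs whose windows avoid those of $S$. This excludes $O(rk)$ sites, so $\E R_S=\E R-O(rkmnq^{-k})=m\rho-o(m)$. Also, $R_S$ is independent of the event that $S$ occurs.

Mark each of these pairs independently with probability $1-\theta$. Then $\E\,\theta^{R_S}$ is the probability that no marked pair is a head. Apply Suen's inequality, joining two pairs when their windows meet. Here $\mu=(1-\theta)\E R_S$ and $\delta=O(kmnq^{-k})=O(\log^2n/n)$. Claim 1 gives $\Delta\leq\mu\delta=o(m)$. Hence $\E\,\theta^{R_S}\leq\exp(-(1-\theta)m\rho+o(m))$.

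If $S$ occurs and $\mathcal T$ holds, then $r+R_S\leq R\leq m\rho+m/\ln n$. The probability in question is thus at most $p^r\,\E\,\theta^{\,r+R_S-m\rho-m/\ln n}$, which gives the claim.
\end{proof}

Let $\eta=1/(8q)$. Call a connected pattern small if it touches at most $\eta m$ strings, and large otherwise. Let $M$ be the sum of $2^{j(S)}n^{-d(S)}$ over the occurring patterns with only small components, including the empty pattern. For $j>\eta m$, let $N_j$ be the sum of $n^{-d(S)}$ over the occurring patterns with only large components and $j(S)=j$. Finally, let
\[
\psi(\varphi)=\rho\ln(1+\varphi^2)-\varphi\ln n+\varphi\ln\Lambda .
\]

\begin{claim}
With high probability, the following hold.
\begin{enumerate}
\item $M\leq e^{o(m)}$.
\item $N_j\leq\exp(m\psi(j/m)+o(m))$ for all $\eta m<j\le m$.
\item If $\alpha<1$, then no small balanced connected pattern occurs.
\end{enumerate}
\end{claim}
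\begin{proof}
For $j\leq\eta m$ we have $e^{\rho j/m}\leq\sqrt n$. Claim 4 then gives $2^jw_j(1)\leq mn\cdot n^{-j/3}$ for $j\ge2$. The terms with $j>3(\alpha+3)$ thus sum to $O(1/n)$. For the boundedly many smaller $j$, we have $e^{\rho j^2/m}=1+o(1)$. Hence
\begin{equation}\label{eq:small}
\sum_{2\leq j\leq\eta m}2^jw_j(1)=O(m\Lambda^2/n).
\end{equation}
The weights and the probabilities of occurrence multiply over components, so
\[
\E M\leq\exp\Big(\sum_{1\le j\leq\eta m}2^jw_j(1)\Big)=\exp\big(O(\rho+m\Lambda^2/n)\big)=e^{o(m)}.
\]
Markov's inequality gives (1). By \eqref{eq:small} and Claim 4, the expected number of patterns in (3) is $O(m\Lambda^2/n+\rho^2/m)$. This tends to zero when $\alpha<1$.

For (2), write $\varphi=j/m$. A pattern counted in $N_j$ has at most $1/\eta$ components. Their sizes $j_i$ can be chosen in $m^{O(1)}$ ways and satisfy $\sum_ij_i^2\leq j^2$. Claims 4 and 5 give
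\[
\E[N_j\mathbf 1_{\mathcal T}]\leq\Big(\frac\Lambda n\Big)^j\exp\big(m\rho(\theta\varphi^2+\theta-1-\ln\theta)+o(m)\big).
\]
At $\theta=1/(1+\varphi^2)$, the right side is $\exp(m\psi(\varphi)+o(m))$. Apply Markov's inequality with an extra factor of $m^2$ and take a union bound over $j$.
\end{proof}

We can now prove the theorem. Let $h(\varphi)=\varphi-\log_2(1+\varphi^2)$. The function $2^\varphi-1-\varphi^2$ is strictly concave on $[0,1]$ and vanishes at both ends, so $h>0$ on $(0,1)$ and $h(1)=0$. We have
\begin{equation}\label{eq:psi}
\psi(\varphi)=-h(\varphi)\ln n+(\rho-\log_2n)\ln(1+\varphi^2)+\varphi\ln\Lambda .
\end{equation}
The last term is at most $2\ln\ln n+O(1)$, and the first two are nonpositive under the hypothesis of the theorem. For $\eta\leq\varphi\leq0.9$, the first term is at most a negative constant times $\ln n$. For $\varphi\geq0.9$, the second term is at most $-3\ln(1.81)\log_2\log_2n\leq-2.5\ln\ln n$. Thus $\psi\to-\infty$ uniformly on $[\eta,1]$. With high probability, then, $N_j\leq e^{-m}$ for every $j>\eta m$.

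Suppose that these bounds, $\mathcal T$, and the conclusions of Claim 6 hold. Let $X'$ be any consistent collection, and take $S$ from Claim 3. Then $d(S)\leq42k^2b$, so $n^{-d(S)}=e^{-o(m)}$. If $S$ had large components, their union would contribute at least $e^{-o(m)}$ to some $N_j$, a contradiction. So $S$ has only small components, and $2^{j(S)}n^{-d(S)}\leq M$ gives $j(S)=o(m)$. The strings that $S$ does not touch are open walks of $X^S$. At least $m-j(S)-42k^2b=m-o(m)$ strings of $X$ therefore belong to $X'$. This proves part (1).

If $\alpha<1$, then $b=0$ on $\mathcal T$. So $S$ is balanced and $X'$ is a reordering of $X^S$. Each component of $S$ is small and balanced, and by Claim 6 there is no such component. Hence $S$ is empty, which proves part (2).

\subsection{Proof of Theorem 3}
Fix $\gamma\in(0,1/2)$, and suppose that $\mathcal T$, \eqref{eq:Z}, and the conclusions of Claim 6 hold. Split each balanced set of crossings into its small and large components. The number of balanced sets with $j(S)\leq(1-\gamma)m$ is then at most
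\[
M\Big(1+\sum_{\eta m<j\leq(1-\gamma)m}N_j\Big).
\]
Since $\rho\geq\log_2n$, equation \eqref{eq:psi} gives
\[
\psi(\varphi)\leq(\rho\ln2-\ln n)-h(\varphi)\ln n+\ln\Lambda .
\]
By \eqref{eq:Z}, $\ln Z(X)\geq m(\rho\ln2-\ln n-1-o(1))$. The function $h$ is bounded away from zero on $[\eta,1-\gamma]$, so each $N_j$ in the sum is at most $e^{-m}Z(X)$. We also have $M\le e^{o(m)}$ and $Z(X)\geq2^{m/2}$. The number of these balanced sets is therefore $o(Z(X))$.

Now draw $X'$ uniformly from the class of $X$. With high probability, $X'=X^S$ with $j(S)>(1-\gamma)m$. No string touched by $S$ belongs to $X'$. Since $\gamma$ is arbitrary, viewing $X$ and $X'$ as sets of strings gives $\E|X\cap X'|=o(m)$.

Conditional on the class, $X$ and $X'$ are independent and uniform on it. Let $\pi(x)$ be the conditional probability that the string $x$ belongs to $X$, so that $\E\sum_x\pi(x)^2=\E|X\cap X'|$. The class determines the spectrum, so the output $D$ of a decoder is independent of $X$ given the class. By the Cauchy--Schwarz and Jensen inequalities,
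\[
\E|D\cap X|=\E\sum_{x\in D}\pi(x)\leq\Big(m\,\E\sum_x\pi(x)^2\Big)^{1/2}=o(m).
\]
This completes the proof.

\end{document}
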